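\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Soft}{\operatorname{Soft}}
\newcommand{\e}{\varepsilon}

\title{Sparse Regression under an Arbitrary Corruption of the Covariates:\\ Sharp Minimax Constants and the Necessity of Unbiased Surrogates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study high-dimensional sparse regression when every covariate is observed through an arbitrary known channel. Measurement error of any law, missing data, quantisation and randomised response are special cases. We determine for which channels the errors-in-variables rate $s\log(p/s)/n$ can be attained, and at what price. For Gaussian designs with unknown covariance, the channel acts through one number, the fraction $\rho$ of the variance of a covariate that its corrupted version explains. The minimax squared error is $2\{\sigma^2/\rho+R^2(1-\rho)/\rho^2\}\,s\log(p/s)/n$, where $\sigma^2$ is the variance of the response noise and $R$ bounds the norm of the signal. This holds up to a factor that does not depend on the channel and tends to one with the condition number of the design. For general bounded designs the answer is different. A dominated channel permits the rate if and only if the covariate has an unbiased estimator of bounded variance. Both upper bounds are attained in polynomial time.
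\end{abstract}

\section{Introduction}

We observe $n$ independent pairs $(y_i,z_i)$ generated by
\begin{equation}\label{model}
y_i=x_i^T\theta^*+\xi_i,\qquad z_{ij}\sim K(\cdot\,|\,x_{ij}),\quad j=1,\dots,p .
\end{equation}
The covariates $x_i\in\R^p$ are hidden and their distribution is unknown. The vector $\theta^*$ is $s$-sparse, and $p$ may far exceed $n$. The Markov kernel $K$, called the \emph{channel}, is known and acts on each entry independently. It may add an error, erase the entry, round it, or randomise it for privacy.

High-dimensional regression with an uncertain design was studied by Rosenbaum and Tsybakov \cite{RT1,RT2} and by Loh and Wainwright \cite{LW}. For additive subgaussian errors, Belloni, Rosenbaum and Tsybakov \cite{BRT} gave a conic program satisfying
\begin{equation}\label{brt}
|\hat\theta-\theta^*|_2^2\le C\,(1+|\theta^*|_2)^2\,\frac{s\log p}{n},
\end{equation}
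together with a lower bound of nearly the same order for Gaussian errors. Later work has proceeded one channel at a time. Additive and multiplicative errors are treated in \cite{DZ}, and dithered one-bit data in \cite{HS}. For missing covariates, Wang, Wang, Balakrishnan and Singh \cite{WWBS} found that the dependence on the observation probability changes when the design covariance is unknown. Further upper and lower bounds for that model are in \cite{CEM,RB}.

When the distribution of the design is unknown, these works rely on a common device. Each $z_{ij}$ is replaced by an unbiased surrogate for $x_{ij}$, and the diagonal of the Gram matrix is corrected. This leaves two questions.

\smallskip
\noindent$\bullet$ \emph{For which channels is the rate \eqref{brt} attainable?} Ordinary rounding, the sign of a covariate and Cauchy errors admit no unbiased surrogate of finite variance. It is not known whether this obstructs estimation or only the available methods.

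\smallskip
\noindent$\bullet$ \emph{What does a given corruption cost?} The constant in \eqref{brt} is unspecified. To our knowledge the sharp constant has not been found even for Gaussian errors, and there is no formula with which to compare different channels.

\smallskip
We answer both questions as $s\to\infty$. Let $G\sim{\cal N}(0,1)$ and $Z\sim K(\cdot|G)$, and put
\begin{equation}\label{V}
\rho=\Var\big(\E[G|Z]\big),\qquad V=\frac{\sigma^2}{\rho}+R^2\,\frac{1-\rho}{\rho^2},\qquad \psi=\frac{s\log(p/s)}{n},
\end{equation}
where $\sigma^2=\Var(\xi_i)$ and $|\theta^*|_2\le R$. Consider Gaussian designs whose unknown correlation matrix has its spectrum in $[1/\kappa,\kappa]$. We prove that the minimax squared error lies between $2V\psi$ and $2\kappa^4V\psi$. The lower bound holds for every channel and every $\kappa>1$. The upper bound holds for every channel when $\kappa$ is near one, and for all $\kappa$ when the channel is symmetric. So $2V$ is the sharp constant for every channel as $\kappa\downarrow1$, and no unbiased surrogate is needed.

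Without the Gaussian assumption the situation is reversed. Over all well-conditioned bounded designs, a dominated channel permits the rate $\psi$ \emph{if and only if} it has an unbiased surrogate of bounded variance. The device used in the literature therefore covers every such channel for which a distribution-free result like \eqref{brt} can hold.

Several ingredients are borrowed. Latent correlations are recovered by inverting a bridge function, as in \cite{FLNZ,CZ}. Thresholding with an enlarged support comes from \cite{JTK}, and its combination with robust gradients from \cite{LLC}. The constant 2 for clean covariates, and the block prior that produces it, can be found in \cite{SC}. For missing data, $V$ appears in \cite{WWBS} as the variance of a debiased coordinate, and a joint perturbation of the covariance and the coefficients is used there to bound the risk of one coordinate. The duality between unbiased estimators and information bounds is due to Barankin \cite{Bar}; see also \cite{PW}. The main new step is a lower bound valid for all channels, in which many small coefficients hide the perturbation from the response.

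Sections \ref{sec:ass} and \ref{sec:chan} contain the assumptions and the characteristics of the channel. The estimators are defined in Section \ref{sec:est} and the lower bounds are stated in Section \ref{sec:low}. All proofs are in the appendices.

\section{Assumptions on the model}\label{sec:ass}

For $\kappa\ge1$, let ${\cal S}_\kappa$ be the set of $p\times p$ symmetric matrices with unit diagonal and spectrum in $[1/\kappa,\kappa]$. Fix $B\ge 2$. We use two classes of distributions for $x_i$:
\[
{\cal G}_\kappa=\{{\cal N}(0,\Sigma):\Sigma\in{\cal S}_\kappa\},\qquad
{\cal B}_\kappa=\{\text{centred laws on }[-B,B]^p\text{ with covariance in }{\cal S}_\kappa\}.
\]
The following assumptions are in force throughout.

{\it\begin{itemize}
\item[(A1)] The triples $(x_i,\xi_i,z_i)$ are i.i.d. The noise $\xi_i\sim{\cal N}(0,\sigma^2)$, with $\sigma>0$, is independent of $(x_i,z_i)$. Given $x_i$, the $z_{ij}$ are independent with laws $K(\cdot|x_{ij})$ on a standard Borel space.
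\item[(A2)] The vector $\theta^*$ belongs to $\Theta=\{\theta:|\theta|_0\le s,\ |\theta|_2\le R\}$, with $R>0$.
\item[(A3)] As $n\to\infty$, we have $s\to\infty$, $s\le p^\gamma$ and $s\log p/n\to0$. The channel and the numbers $\sigma,R,\kappa,B$ and $\gamma<1$ are fixed.
\end{itemize}}

\noindent For a class of designs ${\cal P}$, an estimator $\hat\theta$ and $A>0$, write
\[
{\cal R}_n(\hat\theta,{\cal P},A)=\sup_{P\in{\cal P}}\ \sup_{\theta^*\in\Theta}\ \Pb\big[\,|\hat\theta-\theta^*|_2^2>A\psi\,\big].
\]
We say that \emph{the rate $\psi$ is attainable on ${\cal P}$} if ${\cal R}_n(\hat\theta,{\cal P},A)\to0$ for some estimator and some $A<\infty$.

\section{Characteristics of the channel}\label{sec:chan}

\paragraph{Gaussian designs.} With $G,Z,\rho$ as in \eqref{V} and $\rho>0$, define
\[
u(z)=\rho^{-1}\E[G|Z=z],\qquad h(x)=\E[u(Z)|G=x].
\]
Then $\E u(Z)=0$, $\E[Gu(Z)]=1$ and $\E u(Z)^2=1/\rho$. In the orthonormal Hermite basis, $h=\sum_{l\ge1}a_lH_l$ with $a_1=1$. The function $u$ is in general biased, since the other coefficients need not vanish. Put
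\[
F(r)=\sum_{l\ge1}a_l^2r^l,\qquad |r|<1 .
\]
By Mehler's formula, $\E[u(z_{ij})u(z_{ik})]=F(\Sigma_{jk})$ for $j\ne k$. Off-diagonal entries of matrices in ${\cal S}_\kappa$ are at most $1-1/\kappa$ in absolute value. The Gaussian upper bound uses the following condition.

{\it\begin{itemize}
\item[(M)] $F'(r)>0$ for $|r|\le1-1/\kappa$.
\end{itemize}}

\noindent Since $F'(0)=1$, every channel with $\rho>0$ satisfies (M) for $\kappa$ close enough to one. Call the channel \emph{symmetric} if an involution of the output space carries $K(\cdot|x)$ to $K(\cdot|-x)$ for all $x$. Then $h$ is odd and $F'\ge1$, so (M) holds for all $\kappa$.

\paragraph{Bounded designs.} Write $\E_x$ and $\Var_x$ for moments under $K(\cdot|x)$, and define
\[
v^*=\inf\Big\{\sup_{|x|\le B}\Var_x\phi\ :\ \E_x\phi=x\ \text{ for all }|x|\le B\Big\},\qquad \inf\emptyset=\infty .
\]
The channel is \emph{dominated} if all the $K(\cdot|x)$, $|x|\le B$, have densities with respect to one $\sigma$-finite measure.

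\paragraph{Examples.} All the channels in the table are symmetric. Here ${\cal J}$ denotes the Fisher information for location.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Channel & $\rho$ & $v^*$\\
\hline
Additive ${\cal N}(0,\sigma_*^2)$ error & $1/(1+\sigma_*^2)$ & $\le\sigma_*^2$\\
Entry observed with probability $q$ & $q$ & $\le B^2(1-q)/q$\\
Sign & $2/\pi$ & $\infty$\\
Sign flipped with probability $1/(1+e^{\e})$ & $(2/\pi)\tanh^2(\e/2)$ & $\infty$\\
Additive standard Cauchy error $W$ & ${\cal J}(G+W)$ & $\infty$\\
\hline
\end{tabular}
\end{center}

\noindent For an additive error $W$ of any law, $-\E[G|Z]$ is the derivative of the log-density of $G+W$, evaluated at $Z$. Hence $\rho={\cal J}(G+W)>0$, with no moment condition on $W$.

To check the last entry of the table, let $\phi\in L^2(K(\cdot|0))$. The function $x\mapsto\E_x\phi$ is real analytic, and Cauchy--Schwarz bounds it by $\|\phi\|_2(1+x^2/2)^{1/2}$. Approximating $\phi$ by bounded functions shows that it is $o(|x|)$ at infinity. It therefore cannot equal $x$ on an interval.

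\section{Estimators based on iterative thresholding}\label{sec:est}

Let $\Soft_\lambda$ be coordinatewise soft thresholding at level $\lambda$. Let $\Top_k$ keep $k$ coordinates of largest absolute value and set the others to zero.

For Gaussian designs, put $u_i=(u(z_{ij}))_{j\le p}$ and
\[
\hat b=\frac1n\sum_{i=1}^nu_iy_i,\qquad \hat\Sigma_{jj}=1,\qquad \hat\Sigma_{jk}=F^{-1}\Big(\frac1n\sum_{i=1}^nu_{ij}u_{ik}\Big),\quad j\ne k .
\]
The inverse is taken on an interval $[-r_0,r_0]$ with $1-1/\kappa<r_0<1$ on which $F'>0$. Arguments outside its image are moved to the nearest endpoint. Choose $\eta\in(0,1)$ and an integer $L\ge2$. Starting from $\theta^0=0$, iterate
\begin{equation}\label{alg}
\theta^{t+1}=\Top_{Ls}\,\Soft_{\lambda/\kappa}\big(\theta^t+\kappa^{-1}(\hat b-\hat\Sigma\theta^t)\big),\qquad
\lambda=\kappa\sqrt{\frac{2(1+3\eta)V\log(p/s)}{n}} .
\end{equation}
The estimator $\hat\theta$ is the iterate after $\lceil\log^2n\rceil$ steps. Apart from evaluations of the fixed functions $u$ and $F^{-1}$, it needs $O(np^2)$ arithmetic operations.

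\begin{theorem}\label{th:G}
Assume (A1)--(A3) and $\rho>0$.
\begin{itemize}
\item[(i)] Suppose that (M) holds. For every $A>2\kappa^4V$, if $\eta$ is small enough and $L$ is large enough, then ${\cal R}_n(\hat\theta,{\cal G}_\kappa,A)\to0$.
\item[(ii)] Let $V_0=\{\sigma^2+(1-\rho)R^2\}/\rho$. Run \eqref{alg} with $\kappa=1$, with $V_0$ in place of $V$, and with $\hat\Sigma=\rho n^{-1}\sum_iu_iu_i^T$. For every $A>2V_0$, if $\eta$ is small enough and $L$ is large enough, then ${\cal R}_n(\hat\theta,{\cal G}_1,A)\to0$.
\end{itemize}
\end{theorem}

The form of $V$ has a simple explanation. The difference $e_i=u_i-x_i$ is uncorrelated with $x_i$, and its entries have variance $(1-\rho)/\rho$. To second order, every channel thus looks like additive noise. This noise is not independent of $x_i$, however, and its covariance depends on the unknown $\Sigma$. The map $F^{-1}$ corrects for this. The proof shows that the correction can noticeably inflate the variance of only a bounded number of coordinates.

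For bounded designs, take $\phi$ with $\E_x\phi=x$ and $\Var_x\phi\le v$ on $[-B,B]$. For $\beta\in\R^p$ let
\[
T_{ij}(\beta)=\phi(z_{ij})\Big(y_i-\sum_{k\ne j}\beta_k\phi(z_{ik})\Big)-\beta_j .
\]
Fix $L$ such that $q:=\{1+(L-1)^{-1/2}\}(1-\kappa^{-2})<1$, and let $N$ be the least integer with $q^N\le\sqrt\psi$. Take disjoint batches of observations of sizes $n_t=\lfloor(1-q)q^{N-t}n\rfloor$, $t=1,\dots,N$. Let $\hat T^t_j(\beta)$ be the median-of-means of the $T_{ij}(\beta)$ in batch $t$, computed from $k_t=\lceil8(2\log p+N-t)\rceil$ groups. With $\Pi$ the projection on the Euclidean ball of radius $R$, put
\[
\beta^0=0,\qquad\beta^t=\Pi\,\Top_{Ls}\big(\beta^{t-1}+\kappa^{-1}\hat T^t(\beta^{t-1})\big),\qquad\tilde\theta=\beta^N .
\]

\begin{theorem}\label{th:B}
Assume (A1)--(A3) and $\kappa>1$. There is a constant $C$, depending only on $\kappa$ and $\gamma$, such that ${\cal R}_n(\tilde\theta,{\cal B}_\kappa,A)\to0$ for
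$A=C(B^2+v)\{\sigma^2+(1+v)R^2\}$.
\end{theorem}

Only a second moment of the surrogate is required. This matters because it is exactly the condition that turns out to be necessary.

\section{Minimax lower bounds}\label{sec:low}

The infima below are over all estimators. We set $V=V_0=\infty$ when $\rho=0$.

\begin{theorem}\label{th:lowG}
Assume (A1)--(A3) and let the channel be arbitrary. For every $\kappa>1$ and every $A<2V$,
\[
\inf_{\hat T}{\cal R}_n(\hat T,{\cal G}_\kappa,A)\to1 .
\]
The same conclusion holds on ${\cal G}_1$ for every $A<2V_0$.
\end{theorem}

\begin{theorem}\label{th:lowB}
Assume (A1)--(A3) and let the channel be dominated. For every $\kappa>1$ and every $A<2\sigma^2+R^2v^*/B^2$,
\[
\inf_{\hat T}{\cal R}_n(\hat T,{\cal B}_\kappa,A)\to1 .
\]
\end{theorem}

Combining the four theorems gives the characterisation announced in the Introduction.

\begin{cor}
Assume (A1)--(A3).
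\begin{itemize}
\item[(i)] For any channel, the rate $\psi$ is attainable on ${\cal G}_\kappa$ for some $\kappa>1$ if and only if $\rho>0$. The smallest attainable constant tends to $2V$ as $\kappa\downarrow1$. For a symmetric channel it lies in $[2V,2\kappa^4V]$ for all $\kappa>1$.
\item[(ii)] For any dominated channel and any $\kappa>1$, the rate $\psi$ is attainable on ${\cal B}_\kappa$ if and only if $v^*<\infty$.
\end{itemize}
\end{cor}

For Gaussian errors, the setting of the lower bound in \cite{BRT}, the sharp constant is
\[
2V=2(1+\sigma_*^2)(\sigma^2+\sigma_*^2R^2).
\]
Keeping only the signs of the covariates costs exactly as much as adding Gaussian errors of variance $\pi/2-1$, or deleting a fraction $1-2/\pi$ of the entries. Signs and Cauchy errors both permit the rate $\psi$ on Gaussian designs, and neither permits it on bounded designs.

The constant is also discontinuous at $\kappa=1$ whenever $0<\rho<1$. It equals $2V_0$ if the covariance is known to be the identity. Any fixed uncertainty about the covariance, however small, multiplies the term in $R^2$ by at least $1/\rho$. This identifies, for every channel, the exact size of the effect that \cite{WWBS} found for missing data.

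The results have limits. They concern i.i.d.\ designs with standardised covariates and a fixed channel, and the estimators use $s$, $R$, $\kappa$ and, in \eqref{alg}, $\sigma$. The condition $s\to\infty$ is essential to our lower bounds, since for bounded $s$ the response carries information on individual covariates. We do not determine the exact constant for a fixed $\kappa>1$ or for ${\cal B}_\kappa$. Nor do we determine the slower rates that hold when $\rho=0$ or $v^*=\infty$.

\section*{Appendix A. Bounds on the stochastic terms}

In this appendix $x\sim{\cal N}(0,\Sigma)$ with $\Sigma\in{\cal S}_\kappa$. We write $\theta=\theta^*$, denote its support by $S$, and drop the index $i$ when possible. Put $u_j=u(z_j)$ and $e=u-x$. Constants $C$ may depend on the channel and on the fixed parameters. All bounds are uniform in $(\Sigma,\theta)$.

We use two facts about a Gaussian vector $X$ whose correlation matrix $\Gamma$ satisfies $\Gamma\preceq kI$:
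\begin{align}
\E\prod_jf_j(X_j)&\le\prod_j\big(\E f_j(X_j)^k\big)^{1/k}\qquad\text{for }f_j\ge0,\label{holder}\\
\Var\sum_jf_j(X_j)&\le k\sum_j\Var f_j(X_j).\label{var}
\end{align}
Inequality \eqref{holder} is Theorem 1 of \cite{CDP}. Inequality \eqref{var} follows from the Hermite expansion, because all entrywise powers of $\Gamma$ are $\preceq kI$ by Schur's product theorem.

By \eqref{holder} and two applications of Jensen's inequality, for $t\in\R^p$,
\[
\E e^{t^Tu}=\E\prod_j\E[e^{t_ju_j}|x_j]\le\prod_j\big(\E e^{\kappa t_jG/\rho}\big)^{1/\kappa}=e^{\kappa|t|_2^2/(2\rho^2)} .
\]
Thus $u$ and $e$ are subgaussian vectors with dimension-free constants. Define
\[
\epsilon_j^2=\sum_k\Sigma_{jk}^2\theta_k^2 .
\]
Since $\sum_k\Sigma_{jk}^2\le\kappa$, we have $|\theta_j|\le\epsilon_j\le R$ and $\sum_j\epsilon_j^2\le\kappa R^2$.

\begin{lemma}\label{lem:var}
For all $j$, $\ \E\big[u_j^2(\xi-e^T\theta)^2\big]\le\kappa^2V+C\epsilon_j$.
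\end{lemma}

\begin{proof}
The noise $\xi$ contributes $\sigma^2/\rho$. Let $Y=\sum_{k\ne j}\theta_ke_k$. Since $\|u_j\theta_je_j\|_2\le C\epsilon_j$ and $\|u_jY\|_2\le C$, it is enough to bound $\E[u_j^2Y^2]$. Given $x_j$, the variables $u_j$ and $Y$ are independent. With $\mu=\E[Y|x_j]$ we therefore have
\[
\E[u_j^2Y^2]=\E[u_j^2\mu^2]+\E\big[u_j^2\Var(Y|x_j)\big].
\]

The function $h(x)-x$ has no Hermite component of degree below two. So $\|\E[e_k|x_j]\|_2\le C\Sigma_{jk}^2$, and
$\|\mu\|_2\le C\sum_k|\theta_k|\Sigma_{jk}^2\le C\epsilon_j$.
Also $\|\mu\|_6\le\|Y\|_6\le C$. H\"older's inequality gives $\E[u_j^2\mu^2]\le\|\mu\|_2\|u_j\|_6^2\|\mu\|_6\le C\epsilon_j$.

Given $x_j$, the other covariates are Gaussian with covariance between $I/\kappa$ and $\kappa I$. Their correlation matrix is thus $\preceq\kappa^2I$. By \eqref{var} and the conditional independence of the channel outputs,
\[
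\Var(Y|x_j)\le\kappa^2\sum_{k\ne j}\theta_k^2\,\E[e_k^2|x_j].
\]
For $k\ne j$, Mehler's formula gives
$\E[u_j^2e_k^2]\le\E u_j^2\,\E e_k^2+C|\Sigma_{jk}|=(1-\rho)/\rho^2+C|\Sigma_{jk}|$.
The bound $\sum_k\theta_k^2|\Sigma_{jk}|\le R\epsilon_j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:stoch}
Let $\zeta=\hat b-\hat\Sigma\theta$. In both parts of Theorem \ref{th:G}, for fixed $L$ and $\eta$,
\begin{align}
&\max_{|J|\le(2L+1)s}\|(\hat\Sigma-\Sigma)_{JJ}\|_{\rm op}=o_P(1),\label{rip}\\
&|\zeta_S|_2+|\Soft_\lambda(\zeta)|_2=o_P(\lambda\sqrt s).\label{noise}
\end{align}
\end{lemma}

\begin{proof}
We begin with part (i). Let $M=n^{-1}\sum_iu_iu_i^T-\E uu^T$. Bernstein's inequality, a net argument and a union bound \cite[Chapters 2 and 4]{Ver} show that, with probability $1-o(1)$,
\[
\max_{j,k}|M_{jk}|\le C\sqrt{\frac{\log p}{n}},\qquad\max_{|J|\le(2L+1)s}\|M_{JJ}\|_{\rm op}\le C\sqrt{\frac{s\log p}{n}} .
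\]
On this event no argument of $F^{-1}$ is truncated when $n$ is large. Taylor's formula gives
\begin{equation}\label{taylor}
\hat\Sigma_{jk}-\Sigma_{jk}=M_{jk}+D_{jk}M_{jk}+Q_{jk},\qquad|Q_{jk}|\le C\,\frac{\log p}{n},
\end{equation}
where $D_{jk}=1/F'(\Sigma_{jk})-1$ for $j\ne k$, and $D_{jj}=-1$. As $F'(0)=1$, we have $|D_{jk}|\le C|\Sigma_{jk}|$ for all $j,k$. On $J\times J$, the last two terms of \eqref{taylor} are symmetric matrices. Their absolute row sums are at most $C\sqrt{s\log p/n}$ and $Cs\log p/n$ respectively. This proves \eqref{rip}.

Since $\E[x_k|x_j]=\Sigma_{jk}x_j$ and $\E[u_jx_j]=1$, we have $\E\hat b=\Sigma\theta$. By \eqref{taylor}, $\zeta=\bar\zeta-Q\theta$, where $\bar\zeta_j$ is the centred empirical mean of
\[
u_j(\xi-e^T\theta)-u_j\sum_kD_{jk}\theta_ku_k .
\]
This variable is subexponential with a bounded constant. Its second term has $L^2$ norm at most $C\epsilon_j$. By Lemma \ref{lem:var}, its variance is at most $\kappa^2V+C\epsilon_j$. Because $\sum_j\epsilon_j^2\le\kappa R^2$, the variance is at most $W:=(1+\eta)\kappa^2V$ for all but $O(1)$ indices $j$.

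A centred subexponential variable of variance at most $W$ has log-Laplace transform at most $W\mu^2/2+C|\mu|^3$ for small $|\mu|$. For the indices above and small $t>0$, Chernoff's bound gives
\[
\Pb[|\bar\zeta_j|>t]\le2\exp\{-(1-Ct)nt^2/(2W)\}.
\]
Moreover $|Q\theta|_\infty\le C\sqrt s\log p/n=o(\lambda)$. Take $t=\lambda-C\sqrt s\log p/n$. For large $n$ the probability is at most $2(s/p)^{1+\eta}$, since $(1+\eta)^2<1+3\eta$. Hence only $o_P(s)$ coordinates of $\zeta$ exceed $\lambda$ in absolute value.

Bernstein's inequality and (A3) give $|\zeta|_\infty\le C\lambda$ with probability $1-o(1)$. Therefore $|\Soft_\lambda(\zeta)|_2=o_P(\lambda\sqrt s)$. Finally $\E|\bar\zeta_S|_2^2\le Cs/n=o(s\lambda^2)$, and \eqref{noise} follows.

In part (ii), $\Sigma=I$ and $\hat\Sigma-I=\rho M$, which gives \eqref{rip}. Here $\zeta_j$ is the empirical mean of the centred variable $u_j\{\xi+(x-\rho u)^T\theta\}$. The coordinates are independent and $\E(x_k-\rho u_k)^2=1-\rho$. So the variance is at most $V_0+C\theta_j^2$, and the same argument applies.
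\end{proof}

\section*{Appendix B. Proofs of Theorems \ref{th:G} and \ref{th:B}}

Put $c_L=1+(L-1)^{-1/2}$. We keep the notation $\theta$ and $S$.

\begin{lemma}\label{lem:top}
Let $w\in\R^p$ and let $J$ be the set of indices kept by $\Top_{Ls}(w)$. Then
\[
|\Top_{Ls}(w)-\theta|_2\le c_L\,|(w-\theta)_{J\cup S}|_2 .
\]
\end{lemma}

\begin{proof}
We have $\Top_{Ls}(w)-\theta=(w-\theta)_{J\cup S}-w_{S\setminus J}$. The set $J\setminus S$ has at least $(L-1)s$ elements. On it $w=w-\theta$, and each entry is at least as large in absolute value as every entry of $w_{S\setminus J}$. Hence $|w_{S\setminus J}|_2\le(L-1)^{-1/2}|(w-\theta)_{J\setminus S}|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:G}]
Let $\Delta^t=\theta^t-\theta$. The argument of $\Soft_{\lambda/\kappa}$ in \eqref{alg} equals
\[
\theta+\zeta/\kappa+(I-\hat\Sigma/\kappa)\Delta^t .
\]
By \eqref{noise},
\[
|\Soft_{\lambda/\kappa}(\theta+\zeta/\kappa)-\theta|_2\le\kappa^{-1}\big(\lambda\sqrt s+|\zeta_S|_2+|\Soft_\lambda(\zeta)|_2\big)=(1+o_P(1))\,\lambda\sqrt s/\kappa .
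\]
Soft thresholding is $1$-Lipschitz in each coordinate, and $\|I-\Sigma/\kappa\|_{\rm op}\le1-\kappa^{-2}$. The set $S$ and the indices kept at steps $t$ and $t+1$ have at most $(2L+1)s$ elements in total. Lemma \ref{lem:top} and \eqref{rip} therefore give, simultaneously for all $t$,
\[
|\Delta^{t+1}|_2\le c_L\big(1-\kappa^{-2}+o_P(1)\big)|\Delta^t|_2+c_L(1+o_P(1))\,\lambda\sqrt s/\kappa .
\]
Take $L$ with $c_L(1-\kappa^{-2})<1$. After $\lceil\log^2n\rceil$ steps the initial error contributes $o_P(n^{-1/2})$, and
\[
|\hat\theta-\theta|_2\le\frac{c_L+o_P(1)}{1-c_L(1-\kappa^{-2})}\cdot\frac{\lambda\sqrt s}{\kappa}.
\]
The deterministic part of the first factor tends to $\kappa^2$ as $L\to\infty$. Since $\kappa^2\lambda^2s=2(1+3\eta)\kappa^4V\psi$, part (i) follows. Part (ii) is the same computation with $\kappa=1$ and $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Let $|\beta|_2\le R$. Given $x$, the two factors in $T_j(\beta)$ are independent. Unbiasedness of $\phi$ and $\Sigma_{jj}=1$ give $\E T_j(\beta)=(\Sigma(\theta-\beta))_j$. Since $\E[\phi(z_j)^2|x]\le B^2+v$, we also have
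\[
\Var T_j(\beta)\le W:=(B^2+v)\{\sigma^2+(4\kappa+v)R^2\}.
\]

A median-of-means from $k$ groups of size $m$ deviates by more than $2\sqrt{W/m}$ with probability at most $e^{-k/8}$, by the inequalities of Chebyshev and Hoeffding. Batch $t$ is independent of $\beta^{t-1}$. Also $n_t\ge(1-q)n\sqrt\psi-1\ge k_t$ for large $n$. So with probability $1-O(1/p)$, for all $t\le N$,
\[
\big|\hat T^t(\beta^{t-1})-\Sigma(\theta-\beta^{t-1})\big|_\infty\le C\sqrt{Wk_t/n_t}.
\]
The projection $\Pi$ does not increase the distance to $\theta$. By Lemma \ref{lem:top},
\[
|\beta^t-\theta|_2\le q\,|\beta^{t-1}-\theta|_2+C\sqrt{Wsk_t/n_t}.
\]
Summing this recursion gives
\[
|\tilde\theta-\theta|_2\le R\sqrt\psi+C\sqrt{\frac{Ws}{n}}\sum_{l\ge0}q^{l/2}\sqrt{\log p+l}\ \le\ C\sqrt{W\psi},
\]
with $C$ depending only on $\kappa$ and $\gamma$.
\end{proof}

\section*{Appendix C. Proofs of Theorems \ref{th:lowG} and \ref{th:lowB}}

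Both theorems follow from one construction. It involves two centred laws $\pi,\pi'$ of unit variance and a function $f$ with $\int f\,d\pi=0$. We allow two cases.
\begin{itemize}
\item[(G)] $\pi=\pi'={\cal N}(0,1)$, and $f(x)=\alpha x$ with $\alpha\in\R$.
\item[(B)] $\pi$ has finite support in $[-B,B]$, $\pi'$ is uniform on $\{-1,1\}$, and $f$ is otherwise arbitrary.
\end{itemize}
Let $X\sim\pi$ and $X'\sim\pi'$ have channel outputs $Z$ and $Z'$. Define
\[
w=\E\Var(X|Z),\quad c_f=\E\Cov(X,f(X)|Z),\quad d_f=\Var\E[f(X)|Z],\quad\rho'=\Var\E[X'|Z'] .
\]
For $0<R_0<R$, put
\[
\Gamma=\sigma^2+R_0^2w,\qquad {\cal I}=\rho'\Big\{d_f+\frac{(1+R_0c_f)^2}{\Gamma}\Big\}.
\]

\begin{prop}\label{prop}
Let $\kappa>1$. Let ${\cal P}={\cal G}_\kappa$ in case (G) and ${\cal P}={\cal B}_\kappa$ in case (B). Then $\inf_{\hat T}{\cal R}_n(\hat T,{\cal P},A)\to1$ for every $A<2/{\cal I}$. In case (G) with $\alpha=0$, this also holds for $\kappa=1$.
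\end{prop}

The next lemma computes the information that survives the channel. It is here that the growth of $s$ is used.

\begin{lemma}\label{lem:clt}
Let $x_1,\dots,x_m$ be i.i.d.\ with law $\pi$ and channel outputs $z=(z_1,\dots,z_m)$. Put
\[
U=m^{-1/2}\sum_kx_k,\qquad \Phi=m^{-1/2}\sum_kf(x_k),\qquad y=R_0U+\xi,\qquad\ell=\Phi+\xi/\sigma^2 .
\]
Then $\|\E[\ell|z,y]\|_2^2\to d_f+(1+R_0c_f)^2/\Gamma$ as $m\to\infty$.
\end{lemma}

\begin{proof}
A superscript $\circ$ denotes centring given $z$. The variable $N=y-R_0\E[U|z]=R_0U^\circ+\xi$ is observable, is centred given $z$, and has variance $\Gamma$. With $\nu=(1+R_0c_f)/\Gamma$, write
\[
\ell=\E[\Phi|z]+\nu N+\omega,\qquad\omega=\Phi^\circ+\xi/\sigma^2-\nu N .
\]
The sum of the first two terms is observable and has squared norm $d_f+\nu^2\Gamma$. It remains to prove that $\E[\omega|z,y]\to0$ in $L^2$. As $\omega$ is bounded in $L^4$, convergence in $L^1$ is enough.

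Let $\chi(z,N)$ be any function with $|\chi|\le1$, and let $\tilde\chi(z,t)$ be the average of $\chi(z,t+\xi)$ over $\xi$. The first two derivatives of $\tilde\chi$ in $t$ are bounded by a constant depending on $\sigma$. Put $\Xi=\E\,\partial_t\tilde\chi(z,R_0U^\circ)$. Gaussian integration by parts gives $\E[\xi\chi]=\sigma^2\Xi$.

Given $z$, the pairs $(x_k^\circ,f(x_k)^\circ)$ are independent and centred. In the $k$th term of $\E[\Phi^\circ\tilde\chi]$, expand $\tilde\chi$ around $R_0(U^\circ-m^{-1/2}x_k^\circ)$. This yields
\[
\E[\Phi^\circ\chi]=R_0\,\E\Big[\frac1m\sum_k\Cov(x_k,f(x_k)|z_k)\ \partial_t\tilde\chi(z,R_0U^\circ)\Big]+O(m^{-1/2})=R_0c_f\,\Xi+O(m^{-1/2}).
\]
The second equality holds because the conditional covariances are i.i.d.\ with mean $c_f$ and finite variance. In the same way, $\E[U^\circ\chi]=R_0w\,\Xi+O(m^{-1/2})$. Hence
\[
\E[\omega\chi]=(R_0c_f+1-\nu\Gamma)\,\Xi+O(m^{-1/2})=O(m^{-1/2}),
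\]
uniformly in $\chi$. This is the required convergence in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: the hypotheses.} Fix $\e\in(0,1)$. Let $m=\lceil\e s\rceil$, $s'=s-m$ and $M=\lfloor(p-m)/s'\rfloor$. Call the first $m$ coordinates \emph{anchors}, and let $\mathbf a\in\R^p$ be their indicator divided by $\sqrt m$. From the remaining coordinates form $s'$ disjoint blocks of size $M$. Choose an index $J_b$ uniformly in each block $b$, independently. Let $\delta$ equal $a$ at these indices and zero elsewhere, and set
\[
\theta=R_0\mathbf a+\delta,\qquad a^2=\frac{2(1-\e)\log M}{n({\cal I}+\e)},\qquad\tau=|\delta|_2=a\sqrt{s'} .
\]
By (A3), $\tau\to0$ and $\log M\sim\log(p/s)\to\infty$. In particular $\theta\in\Theta$ for large $n$.

The design also depends on $\delta$. The coordinates other than the anchors are i.i.d.\ with law $\pi'$. Given them, and with $t=\delta^Tx$, the anchors have density $\Lambda_0(t)$ with respect to $\pi^{\otimes m}$, where
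\[
\Lambda_0(t)=
\begin{cases}
(1-\alpha^2\tau^2)^{-1/2}\exp\Big\{\dfrac{U^2}{2}-\dfrac{(U-\alpha t)^2}{2(1-\alpha^2\tau^2)}\Big\}&\text{in case (G)},\\[3mm]
\prod_{k\le m}\big(1+m^{-1/2}tf(x_k)\big)&\text{in case (B)}.
\end{cases}
\]
In case (G) the design is ${\cal N}\big(0,I+\alpha(\mathbf a\delta^T+\delta\mathbf a^T)\big)$, and its covariance has unit diagonal.

In case (B) only values $|t|\le s'a\le\tau\sqrt{m/\e}$ occur. Every factor of $\Lambda_0(t)$ then lies in $[1/2,3/2]$ for large $n$. Each anchor has marginal law $\pi$, because $\E\,\delta^Tx=0$. With $c_0=\int xf\,d\pi$, the covariance between the anchors and the other coordinates is $c_0\mathbf a\delta^T$. Two distinct anchors have covariance $c_0^2\tau^2/m$.

In both cases $\|\Sigma-I\|_{\rm op}=O(\tau)$, so the design belongs to ${\cal P}$ for large $n$.

\smallskip
\emph{Step 2: expansion of the likelihood.} Let $\mathbb Q$ be the law under which the anchors and $y$ are as in Lemma \ref{lem:clt}, and the other coordinates are independent of them and i.i.d.\ with law $\pi'$. Write $\xi=y-R_0U$. Under hypothesis $\delta$, the triple $(x,z,y)$ has density $\Lambda(\delta^Tx)$ with respect to $\mathbb Q$, where
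\[
\Lambda(t)=\Lambda_0(t)\exp\{t\xi/\sigma^2-t^2/(2\sigma^2)\}.
\]
For each fixed $q<\infty$ and large $n$, we have in $L^q(\mathbb Q)$
\begin{equation}\label{reg}
\begin{gathered}
\|\Lambda(t)\|_q+\|1/\Lambda(t)\|_q+\|\Lambda'(t)\|_q+\|\Lambda''(t)\|_q\le Ce^{Ct^2},\\
\|\Lambda(0)-1\|_q+\|\Lambda'(0)-\ell\|_q\le C\tau .
\end{gathered}
\end{equation}
In case (G) this holds for all $t$, because $\log\Lambda$ is quadratic in $(U,\xi,t)$ and the coefficient of $U^2$ is $O(\tau^2)$. In case (B) it holds for $|t|\le s'a$. Indeed $\int(1+m^{-1/2}tf)^{\pm q}d\pi\le1+Ct^2/m$, while $|(\log\Lambda)'(t)-\ell|\le C|t|$ and $|(\log\Lambda)''(t)|\le C$.

Fix a block $b$ and the indices chosen in all other blocks. Let $\delta^0$ be $\delta$ with block $b$ set to zero. For $j$ in block $b$, put
\[
{\cal L}_0=\Lambda(x^T\delta^0),\qquad {\cal L}_j=\Lambda(x^T\delta^0+ax_j).
\]
Then ${\cal L}_j$ is the density when $J_b=j$, and ${\cal L}_0$ is an auxiliary probability density. Under $\mathbb Q$, the arguments of $\Lambda$ are $\tau$-subgaussian and independent of the anchors and $y$. By \eqref{reg} and Taylor's formula, in every fixed $L^q(\mathbb Q)$,
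\begin{equation}\label{exp}
{\cal L}_j-{\cal L}_0=a\{x_j\ell+O(\tau)\},\qquad {\cal L}_0=1+O(\tau),\qquad1/{\cal L}_0=O(1).
\end{equation}

Let a bar denote conditional expectation under $\mathbb Q$ given the observation $(z,y)$. The observation has densities $\bar {\cal L}_j$ and $\bar {\cal L}_0$. By Jensen's inequality, \eqref{exp} holds for them too, with $x_j\ell$ replaced by $\E[x_j|z_j]\,\bar\ell$. Let $r=\bar {\cal L}_j/\bar {\cal L}_0-1$, and let $\E_0$ be the expectation under $\bar {\cal L}_0$. H\"older's inequality and Lemma \ref{lem:clt} give
\[
\E_0r=0,\qquad\E_0r^2=a^2\big\{\rho'\|\bar\ell\|_2^2+O(\tau)\big\}=a^2\{{\cal I}+o(1)\},\qquad\E_0|r|^3=O(a^3).
\]
For $r\ge-1$ we have $(1+r)^{1+\e}\le1+(1+\e)r+\e(1+\e)r^2/2+C|r|^3$. The likelihood ratio $Y_j=\prod_{i\le n}(1+r_i)$ of the whole sample therefore satisfies, for large $n$,
\begin{equation}\label{renyi}
\E_0Y_j^{1+\e}\le\exp\{n\e(1+\e)a^2({\cal I}+\e)/2\}=M^{\e(1-\e^2)} .
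\end{equation}
This is uniform in $b$, in $j$ and in the other indices.

\smallskip
\emph{Step 3: the blocks cannot be decoded.} Let $\hat T$ be any estimator and let $\hat T_{(b)}$ be its restriction to block $b$. Define the list ${\cal N}_b$ as the set of indices $j$ in that block with $\hat T_j\ge\e a$ if $|\hat T_{(b)}|_2\le2a$, and as the empty set otherwise. It has at most $4/\e^2$ elements. If the error of $\hat T$ on block $b$ has Euclidean norm at most $(1-\e)a$, then $J_b\in{\cal N}_b$.

Conditionally on the other indices, H\"older's inequality and \eqref{renyi} give
\[
\Pb[J_b\in{\cal N}_b]=\frac1M\sum_j\E_0\big[Y_j\mathbf 1\{j\in{\cal N}_b\}\big]
\le M^{\frac{\e(1-\e^2)}{1+\e}}\Big(\frac{4}{\e^2M}\Big)^{\frac{\e}{1+\e}}
=\Big(\frac{4}{\e^2M^{\e^2}}\Big)^{\frac{\e}{1+\e}}\to0 .
\]
By Markov's inequality, with probability tending to one uniformly in $\hat T$, the error exceeds $(1-\e)a$ on at least $(1-\e)s'$ blocks. On this event
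\[
|\hat T-\theta|_2^2\ge(1-\e)^3s'a^2=(1+o(1))\,\frac{2(1-\e)^5}{{\cal I}+\e}\,\psi .
\]
The maximum over the hypotheses is at least their average, and $\e$ is arbitrary. This proves the proposition.
\end{proof}

Replacing $f$ by $\alpha f$ and minimising ${\cal I}$ over $\alpha$ gives
\begin{equation}\label{opt}
\sup_\alpha\frac1{\cal I}=\frac1{\rho'}\Big\{\sigma^2+R_0^2\Big(w+\frac{c_f^2}{d_f}\Big)\Big\}.
\end{equation}
Here $c_f^2/d_f$ is read as $0$ if $c_f=0$, and as $\infty$ if $d_f=0\ne c_f$.

\begin{proof}[Proof of Theorem \ref{th:lowG}]
In case (G) we have $\rho'=\rho$. If $\rho=0$, then ${\cal I}=0$ and there is nothing more to prove. Otherwise, $f(x)=x$ gives $w=c_f=1-\rho$ and $d_f=\rho$. Then $w+c_f^2/d_f=(1-\rho)/\rho$, and \eqref{opt} tends to $V$ as $R_0\uparrow R$. With $\alpha=0$, the quantity $1/{\cal I}$ tends to $V_0$. Both claims follow from Proposition \ref{prop}.
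\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lowB}]
Let $\bar v$ be the supremum of $w+c_f^2/d_f$ over all pairs $(\pi,f)$ allowed in case (B). Since $\rho'\le1$, Proposition \ref{prop} and \eqref{opt} give the conclusion for all $A<2(\sigma^2+R^2\bar v)$. It remains to show that $v^*\le b:=2B^2\bar v$. We may assume $\bar v<\infty$.

\emph{One law $\pi$.} Fix $\pi$ as in case (B). For every centred $f$ we have $c_f^2\le(\bar v-w)d_f$. So $\E[f(X)|Z]\mapsto c_f$ is a well-defined linear form of norm at most $(\bar v-w)^{1/2}$. By the Riesz theorem there is a centred $\chi(Z)$ with $\E\chi^2\le\bar v-w$ and
\[
\E[\chi(Z)f(X)]=c_f=\E\big[(X-\E[X|Z])f(X)\big].
\]
This identity holds for centred $f$, and trivially for constant $f$. Hence $\phi=\E[X|Z]+\chi$ is unbiased at every point of the support of $\pi$, and
\begin{equation}\label{riesz}
\int\Var_x\phi\,d\pi(x)=\E(\phi-X)^2=w+\E\chi^2\le\bar v .
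\end{equation}

\emph{A finite set.} Let $T\subset[-B,B]$ be finite, let $\pi_1$ be a law with support $T$, and put $\e=1/(2B^2)$. There is a law $\pi_0$ on $\{-B,0,B\}$ such that $\pi=\e\pi_1+(1-\e)\pi_0$ is centred with unit variance. Indeed, the mean $\mu_0$ and second moment $\nu_0$ required of $\pi_0$ satisfy
\[
B|\mu_0|\le\frac{1}{2(1-\e)}\le\nu_0\le\frac1{1-\e}\le B^2 .
\]
By \eqref{riesz}, some $\phi$ is unbiased on $T$ and has $\int\Var_x\phi\,d\pi_1\le b$.

Consider the set of vectors in $\R^T$ that dominate $(\Var_x\phi)_{x\in T}$ for some $\phi$ unbiased on $T$. It is convex and upward closed. Fix $b'>b$. If this set did not contain $(b',\dots,b')$, a separating hyperplane would give a law on $T$ under which every such $\phi$ has average variance at least $b'$. A small perturbation of that law has full support and contradicts the previous paragraph. So some $\phi_T$ is unbiased on $T$ with $\max_{x\in T}\Var_x\phi_T\le b'$.

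\emph{The whole interval.} The channel is dominated, so the family $\{K(\cdot|x)\}$ is separable in total variation. Choose $x_1,x_2,\dots$ such that the pairs $(x_i,K(\cdot|x_i))$ are dense among all pairs $(x,K(\cdot|x))$. Let $\phi_k=\phi_{\{x_1,\dots,x_k\}}$. By a diagonal argument, a subsequence converges weakly in every $L^2(K(\cdot|x_i))$. By Mazur's lemma, for each $k$ some convex combination of terms of index at least $k$ is within $2^{-k}$ of the weak limit in each of the first $k$ spaces. These combinations converge almost everywhere and in $L^2$ under every $K(\cdot|x_i)$. Their pointwise limit $\phi$, set to zero where it does not exist, is unbiased with variance at most $b'$ at every $x_i$.

Finally let $|x|\le B$. Take a sequence of the $x_i$ along which $x_i\to x$ and $K(\cdot|x_i)\to K(\cdot|x)$ in total variation. Truncation and monotone convergence give $\E_x(\phi-x)^2\le b'$. By Cauchy--Schwarz,
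\[
|\E_x\phi-\E_{x_i}\phi|^2\le(\E_x\phi^2+\E_{x_i}\phi^2)\,\|K(\cdot|x)-K(\cdot|x_i)\|_1\to0 ,
\]
so $\E_x\phi=x$. Thus $v^*\le b'$ for every $b'>b$.
\end{proof}

\end{document}
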